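\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Expo}{\operatorname{Exp}}
\newcommand{\one}{\mathbf 1}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Random threshold trees in continuous time]
{Random threshold trees in continuous time: Explainable $k$-medians in every
dimension and a counterexample for $k$-means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A threshold tree separates $k$ centers in $\bbR^d$ by recursive axis-parallel
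cuts, and thereby assigns a center to every point. The Random Thresholds
algorithm makes these cuts at random. Our analysis resembles the one that Aldous and
Janson use for the critical beta-splitting tree: run the splitting in
continuous time, and follow one leaf and a ghost. This answers two questions
about explainable clustering.

(i) For $k$-medians in $\bbR^d$, the worst competitive ratio of the algorithm
over all $k$ is $(\frac32+o(1))d$. Hence the price of explainability is
$\Theta(\min\{d,\log k\})$ for all $k$ and $d$. The previous upper bound in
terms of the dimension was $O(d\log^2d)$.

(ii) For $k$-means, the competitive ratio of the algorithm is
$\Theta(k\log\log k)$. This disproves the conjecture of Gupta, Pittu, Svensson
and Yuan that this algorithm achieves $O(k)$. The counterexample is related to
the harmonic descent chain.
\end{abstract}

\maketitle

{\bf Keywords:} Explainable clustering, harmonic descent chain, Poisson
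process, random tree, sampling consistency.

MSC 60C05; 60G55, 62H30, 68W20.

\tableofcontents

\section{Introduction}

Dasgupta, Frost, Moshkovitz and Rashtchian \cite{DFMR} call a clustering of
points in $\bbR^d$ \emph{explainable} if the clusters are the leaves of a
decision tree in which each node compares one coordinate with a threshold. They
asked for the \emph{price of explainability}, the largest factor by which this
restriction can increase the optimal cost with $k$ clusters. Several groups
\cite{EMN,GJPS,MS21} found that cutting at random works very well. The
resulting \emph{Random Thresholds} algorithm is defined in
Section~\ref{sec:model}. We take up two questions that this work left open.

The first is how the price for $k$-medians depends on the dimension. In terms
of $k$ alone the price is $(1+o(1))\log k$, by Gupta, Pittu, Svensson and Yuan
\cite{GPSY}; the order $\log k$ was also obtained in \cite{MS23}. Laber and
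Murtinho \cite{LM} gave the bound $O(d\log k)$. Esfandiari, Mirrokni and
Narayanan \cite{EMN} proved an upper bound $O(d\log^2d)$ and a lower bound
$\Omega(\min\{d,\log k\})$, and to our knowledge the gap between these has not
been narrowed since.

The second concerns $k$-means. Here the price is $\Omega(k)$ \cite{EMN,GJPS},
and \cite{GPSY} gives the upper bound $O(k\log\log k)$ by a more elaborate
algorithm. It is conjectured in \cite[Section 1]{GPSY} that the lower bound is
tight, and that it is achieved by the $k$-means variant of Random Thresholds.

Our method has a parallel in a different subject. Aldous and Janson \cite{AJ} study a
random tree in which a set of $m$ leaves splits into sets of sizes $j$ and
$m-j$ with probability proportional to $1/(j(m-j))$. They attach clocks to the
splits so that the trees become consistent under deletion of leaves. A deleted
leaf can then be carried along as a \emph{ghost}, and questions about finite
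trees can be read off from the path to one leaf in an infinite limit object. A
threshold tree is also a recursive splitting, and a data point behaves like a
ghost: it travels through the tree without influencing it. As in \cite{AJ}, we
call the set of centers below a node a \emph{clade}.

\subsection{Outline of results}
\begin{itemize}
\item Section~\ref{sec:model} describes the algorithm and its continuous-time
version. The critical beta-splitting tree and the harmonic descent chain appear
as special cases.
\item Section~\ref{sec:ghost} proves an inequality for the center that a ghost
finally reaches (Lemma~\ref{L:ghost}). It involves neither $k$ nor $d$. As a
by-product it gives a short proof of the sharp bound in terms of $k$ from
\cite{GPSY}.
\item In Section~\ref{sec:med} we find that the $k$-medians algorithm has ratio
$(\frac32+o(1))d$ in dimension $d$ (Theorem~\ref{T:med}). This determines the
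order of the price of explainability for all $k$ and $d$
(Corollary~\ref{C:price}).
\item In Section~\ref{sec:means} we find that the $k$-means algorithm has ratio
$\Theta(k\log\log k)$ (Theorem~\ref{T:means}). So the second assertion of the
conjecture above is false. We do not address its first assertion.
\item Section~\ref{sec:final} records the sources of some ideas and the limits
of the results.
\end{itemize}

Logarithms are natural, $h_m:=\sum_{j=1}^m1/j$ with $h_0:=0$, and $\Expo(r)$ is
the exponential law with rate $r$. All implied constants are absolute.

\section{The random threshold model}\label{sec:model}

\subsection{The discrete version}
Let $U\subset\bbR^d$ be a finite set of \emph{centers}. A \emph{cut}
$(i,\theta)$ has the two sides $\{y:y_i\le\theta\}$ and $\{y:y_i>\theta\}$. A
\emph{threshold tree} for $U$ divides $U$ into two nonempty clades by a cut,
and continues in each clade until only singletons remain. A point $x\in\bbR^d$
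starts at the root and takes its own side of each cut that it meets. We write
$w=w(x)$ for the center at which it ends.

The cost of a cluster $A$ is $\min_z\sum_{x\in A}\|x-z\|_p^p$, where $p=1$ for
$k$-medians and $p=2$ for $k$-means. The cost of a clustering is the sum over
its clusters. The price of explainability is the supremum, over finite data
sets, of the least cost of a decision tree with at most $k$ leaves divided by
the least cost of any clustering with at most $k$ clusters.

A \emph{gap} of a clade $V$ is a coordinate $i$ together with an open interval
between two consecutive values in $\{c_i:c\in V\}$. The algorithm $\RT_p$
splits $V$ as follows \cite{GJPS,GPSY}.
\begin{enumerate}
\item Choose a gap of $V$, with probability proportional to the $p$th power of
its length.
\item Choose $\theta$ in the gap. For $p=1$ the choice is uniform. For $p=2$
its density is proportional to the distance to the nearer endpoint.
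\end{enumerate}
Only the path of one point $x$ will matter, so it is irrelevant whether
different clades share their randomness. The \emph{competitive ratio} is
\begin{equation}\label{alpha}
\alpha_p(k,d):=\sup_{|U|\le k}\ \sup_{x\in\bbR^d\setminus U}\
\frac{\E\|x-w(x)\|_p^p}{\min_{c\in U}\|x-c\|_p^p}.
\end{equation}
Taking $U$ to be an optimal set of centers and summing over the data, we see
that the price of explainability in $\bbR^d$ is at most $\alpha_p(k,d)$.

\subsection{Continuous time and consistency}\label{sec:cont}
Let each gap of length $g$ be cut at rate $g^p$. This makes the clades a Markov
process in continuous time and does not change the law of $w$.

For $p=1$ there is one construction that serves all sets $U$ at once. Let cuts
$(i,\theta)$ arrive at times $t>0$ as a Poisson process with intensity
$\dd t\dd\theta$ in each coordinate $i$, and let each cut split every clade
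that it divides. Almost surely no cut passes through $x$ or a center. The cuts
up to time $t$ divide $\bbR^d$ into boxes, and the clades at time $t$ are the
nonempty intersections of these boxes with $U$.

Thus the trees are consistent: deleting a center and pruning gives the tree of
the remaining centers. The partition into boxes is the limit object, in which
every point of $\bbR^d$ is a leaf.

Let $V_t$ be the clade that $x$ accompanies at time $t$. It starts as $U$ and
decreases to $\{w\}$ by the following rule.
\begin{equation}\label{rule}
\parbox{0.8\textwidth}{At each cut, discard the centers on the other side from
$x$, unless this would discard all remaining centers.}
\end{equation}

\subsection{Two examples}\label{sec:ex}
These examples are not used in the proofs, but the second resembles the
construction in Section~\ref{sec:lower}. Take $p=1$, give the centers i.i.d.\
coordinates divided by $d$, and let $d\to\infty$. By the law of large numbers,
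the splitting rates converge to mean gap lengths.

If the coordinates are standard logistic, the $j$th gap among $m$ centers has
mean length
\[
\int_0^1\binom mj y^j(1-y)^{m-j}\frac{\dd y}{y(1-y)}=\frac{m}{j(m-j)}.
\]
So the limit is the continuous-time critical beta-splitting tree of \cite{AJ},
run at double speed.

If instead the coordinates are $\Expo(1)$ and one center is put at the origin,
the $j$th gap from the top has mean length $1/j$. The size of the clade of the
origin then jumps from $m$ to $m-j$ at rate $1/j$, for $1\le j<m$. This is the
\emph{harmonic descent chain} \cite[Section 3.2]{AJ}.

\section{The ghost lemma}\label{sec:ghost}

In this section and the next, $p=1$ and we use the Poisson construction. Fix
$x\notin U$, let $a$ be a center nearest to $x$, and put $u:=\|x-a\|_1$. Let
$K$ be the smallest axis-parallel box containing $x$ and $a$.

Call a cut \emph{inner} if it lies between $x$ and $a$, and \emph{outer}
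otherwise. The set $S$ of possible inner cuts has measure $u$, so the first
inner cut arrives at an $\Expo(u)$ time $\tau$. The inner and outer cuts form
independent Poisson processes.

For $c\in U$, let $\delta_c$ be the $\ell_1$ distance from $c$ to $K$, so that
\begin{equation}\label{tri}
\|x-c\|_1\le u+\delta_c .
\end{equation}
Let $Z_c$ be the first time that an outer cut separates $c$ from $K$. Then
$Z_c$ is $\Expo(\delta_c)$, with $Z_c=\infty$ if $\delta_c=0$. In particular
$Z_a=\infty$. For $C\subseteq U$ put
\[
Z(C):=\max_{c\in C}Z_c,\qquad Z(\emptyset):=0 .
\]
For $s\in S$, let $H_s$ be the set of centers on the same side of $s$ as $x$.

An inner cut may part $x$ from $a$. Even then the outer cuts continue to treat
$x$ as they treat $a$, so we can think of $a$ as travelling on with $x$ as a
ghost, until an outer cut parts the ghost from all remaining centers. This
happens at time $Z_w$. The lemma says that $Z_w$ is seldom small.

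\begin{Lemma}[Ghost lemma]\label{L:ghost}
There are random times $\sigma_s\in[0,\infty]$, $s\in S$, with the following
properties.
\begin{enumerate}
\item[(a)] For each $s$, either $\sigma_s=Z(H_s)$ or $\tau\le\sigma_s<\infty$.
\item[(b)] Let $f:(0,\infty]\to[0,\infty)$ be nonincreasing with
$f(\infty)=0$. The function $f$ may depend on the outer cuts. Then
\begin{equation}\label{ghost}
\E f(Z_w)\le\int_S\E\bigl[\sigma_sf(\sigma_s)\bigr]\dd s ,
\end{equation}
where $\sigma_sf(\sigma_s)$ is read as $0$ if $\sigma_s\in\{0,\infty\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Condition on the outer cuts, so that $f$ and all $Z_c$ are fixed. Define
decreasing sets $C_t$, starting from $C_0:=U$. An inner cut $s$ arriving at
time $t$ is \emph{accepted} if $Z(C_{t-}\cap H_s)>t$, and then
$C_t:=C_{t-}\cap H_s$. There are no other changes. Let $C_\infty$ be the final
set.

\medskip\noindent
\emph{Step 1. $Z_w=Z(C_\infty)$.}
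Put $A_t:=\{c\in C_t:Z_c>t\}$. We claim that $V_t=A_t$ as long as $A_t$ is
nonempty. This follows from \eqref{rule} by induction over the cuts that meet
the bounding box of $U\cup\{x\}$. Indeed, an outer cut at time $t$ separates
from $x$ exactly those $c\in A_{t-}$ with $Z_c=t$. An inner cut is accepted
exactly when some center of $A_{t-}$ is on the side of $x$.

If $A_t$ is never empty, then $w\in A_t$ for all $t$, and so
$Z_w=Z(C_\infty)=\infty$. Otherwise $A_t$ becomes empty at some time $\zeta$,
necessarily through an outer cut. Then $Z(C_\zeta)=\zeta$, so no later cut is
accepted. Moreover $Z_c=\zeta$ for every $c\in V_{\zeta-}$, and $w$ is one of
these centers. This proves the step.

\medskip\noindent
\emph{Step 2. Summing over accepted cuts.}
Put $z_s(t):=Z(C_t\cap H_s)$. If no cut is accepted, then
$f(Z(C_\infty))=f(\infty)=0$. Otherwise $f(Z(C_\infty))=f(z_s(t-))$, where the
last accepted cut is $s$ and arrives at time $t$. Bound this by the sum over
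all accepted cuts. The compensation formula for the inner cuts gives
\begin{equation}\label{comp}
\E f(Z_w)\le\int_S\E\Bigl[\int_{\{t\ge0:\,z_s(t)>t\}}f(z_s(t))\dd t\Bigr]\dd s .
\end{equation}

\medskip\noindent
\emph{Step 3. The inner integral.}
Since $z_s$ is nonincreasing, the set $\{t\ge0:z_s(t)>t\}$ is empty or an
interval starting at $0$. Let $\sigma_s$ be its length. If $t<t'<\sigma_s$,
then $z_s(t)\ge z_s(t')>t'$. Hence $z_s(t)\ge\sigma_s$ for all $t<\sigma_s$. So
the inner integral in \eqref{comp} is at most $\sigma_sf(\sigma_s)$, and it
vanishes if $\sigma_s$ is $0$ or $\infty$. This proves (b).

Finally $z_s(t)\le Z(H_s)$, with equality for $t<\tau$. Therefore
\[
\min\{\tau,Z(H_s)\}\le\sigma_s\le Z(H_s),
\]
which proves (a).
\end{proof}

The following bound is Theorem 1 of \cite{GPSY}. We include it because the
lemma gives it in a few lines.

\begin{Corollary}[\cite{GPSY}]\label{C:k}
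$\alpha_1(k,d)\le1+h_{k-1}$.
\end{Corollary}

\begin{proof}
Let $Q$ be the maximum of $\delta_cZ_c$ over the centers with $\delta_c>0$, and
$Q:=0$ if there are none. Take $f(z):=Q/z$. Then $\delta_w\le f(Z_w)$, so
\eqref{ghost} gives $\E\delta_w\le u\E Q$.

There are at most $k-1$ variables $\delta_cZ_c$ in the maximum. Each is
$\Expo(1)$, and the events $\{\delta_cZ_c\le y\}$ are preserved by adding cuts.
By the Harris--FKG inequality \cite[Chapter 20]{LP}, such events are positively
correlated. Hence $\Pr(Q\le y)\ge(1-e^{-y})^{k-1}$, and so $\E Q\le h_{k-1}$.
Now use \eqref{tri}.
\end{proof}

\section{$k$-medians in dimension $d$}\label{sec:med}

\begin{Theorem}[Ratio in dimension $d$]\label{T:med}
For every $d\ge1$,
\begin{equation}\label{med}
\frac{3d+1}2\ \le\ \sup_k\alpha_1(k,d)\ \le\
\frac{3d}2+O\bigl(d^{2/3}\log(2d)\bigr).
\end{equation}
\end{Theorem}

It is proved in \cite[Section 5.1]{EMN} that the price of explainability for
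$k$-medians in $\bbR^d$ is $\Omega(\min\{d,\log k\})$. Together with
Theorem~\ref{T:med} and Corollary~\ref{C:k}, this gives the following.

\begin{Corollary}\label{C:price}
Uniformly in $k\ge2$ and $d\ge1$, the price of explainability for $k$-medians
in $\bbR^d$ is $\Theta(\min\{d,\log k\})$.
\end{Corollary}

Here is the idea behind the upper bound. In the limit object, the box around
$K$ at time $t$ has radius about $3d/(2t)$. So we would like to take
$f(z)=3d/(2z)$ in the ghost lemma. The difficulty is that the radius is
exceptionally large at some times, and the centers may occupy arbitrarily many
scales. We use part (a) of the lemma to confine each $\sigma_s$ to a few
scales.

\subsection{The box around the ghost}
Let $\rho_t$ be the supremum of the $\ell_1$ distance to $K$, over all points
of $\bbR^d$ that are not separated from $K$ by an outer cut strictly before
time $t$. Then $\rho_t$ is nonincreasing, and
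\begin{equation}\label{drho}
\delta_c\le\rho_{Z_c}\qquad\text{whenever }Z_c<\infty .
\end{equation}
At time $t$, the distances from the $2d$ faces of $K$ to the nearest outer cuts
are independent $\Expo(t)$ variables. So $G_t:=t\rho_t$ is a sum of $d$
independent terms, each the maximum of two independent $\Expo(1)$ variables.
In particular
\begin{equation}\label{mom}
\E G_t=\tfrac32d,\qquad \operatorname{var}G_t=\tfrac54d .
\end{equation}

\begin{Lemma}\label{L:window}
For $b>0$, let $X(b):=\sup_{b\le t\le2b}(G_t-\frac32d)_+$. Then
$(\E X(b)^2)^{1/2}\le5d^{2/3}$.
\end{Lemma}

\begin{proof}
Let $n:=\lceil d^{1/3}\rceil$ and $t_j:=b(1+j/n)$. For $t_j\le t\le t_{j+1}$ we
have $G_t\le(1+1/n)G_{t_j}$. Hence
\[
X(b)\le\frac{3d}{2n}+2\max_{0\le j<n}\bigl|G_{t_j}-\tfrac32d\bigr| .
\]
By \eqref{mom} the maximum has second moment at most $5nd/4$. So
$(\E X(b)^2)^{1/2}\le3d/(2n)+\sqrt{5nd}\le5d^{2/3}$.
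\end{proof}

\begin{Lemma}\label{L:tight}
Let $H\subseteq U$ be nonempty, with $\delta_c>0$ for all $c\in H$. There is
$b>0$ such that
\[
\Pr\bigl(2^jb<Z(H)\le2^{j+1}b\bigr)\le2^{1-|j|},\qquad j\in\bbZ .
\]
\end{Lemma}

\begin{proof}
Put $P(t):=\Pr(Z(H)>t)$. This function decreases continuously from $1$ to $0$,
so we can choose $b$ with $P(b)=\frac12$. If some center escapes the cuts of
$(0,t+t']$, then it escapes those of $(0,t]$ and those of $(t,t+t']$. These two
families of cuts are independent, so $P(t+t')\le P(t)P(t')$. For integers
$m\ge0$ it follows that
\[
P(2^mb)\le2^{-2^m},\qquad 1-P(2^{-m}b)\le1-2^{-2^{-m}}\le2^{-m}.
\]
Use the first bound for $j=m\ge0$ and the second for $j=-m-1<0$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:med}]
Take $f(z):=(\rho_z-u)_+$ and $f(\infty):=0$. By \eqref{tri} and \eqref{drho},
$\|x-w\|_1\le2u+f(Z_w)$. Since $S$ has measure $u$, by Lemma~\ref{L:ghost} it
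suffices to show that for each $s\in S$, writing $\sigma:=\sigma_s$,
\begin{equation}\label{goal}
\E[\sigma f(\sigma)]\le\tfrac32d+O\bigl(d^{2/3}\log(2d)\bigr).
\end{equation}
Let $B$ be the event that $0<\sigma<\infty$ and $\rho_\sigma>u$. Then
\[
\sigma f(\sigma)\le\tfrac32d+(G_\sigma-\tfrac32d)_+\one_B .
\]
We bound the last term separately in the two cases of Lemma~\ref{L:ghost}(a).

\medskip\noindent
\emph{Case 1: $\sigma=Z(H_s)$.}
This is compatible with $B$ only if $H_s$ satisfies the hypothesis of
Lemma~\ref{L:tight}. Take $b$ from that lemma. By the Cauchy--Schwarz
inequality and Lemma~\ref{L:window}, the expected contribution is at most
\[
\sum_{j\in\bbZ}\E\bigl[X(2^jb);\ 2^jb<Z(H_s)\le2^{j+1}b\bigr]
\le5d^{2/3}\sum_{j\in\bbZ}2^{(1-|j|)/2}=O(d^{2/3}).
\]

\medskip\noindent
\emph{Case 2: $\tau\le\sigma<\infty$.}
Suppose that $B$ occurs and $2^j/u\le\sigma\le2^{j+1}/u$. Then
$\tau\le2^{j+1}/u$, which has probability at most $2^{j+1}$. Also
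$\rho_{2^j/u}>u$, that is $G_{2^j/u}>2^j$, which by Markov's inequality has
probability at most $3d/2^{j+1}$. As in Case 1, the expected contribution is at
most
\[
5d^{2/3}\sum_{j\in\bbZ}\min\bigl\{1,\ 2^{j+1},\ 3d/2^{j+1}\bigr\}^{1/2}
=O\bigl(d^{2/3}\log(2d)\bigr).
\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:med}]
Let $x$ be the origin and $a:=(u,0,\dots,0)$ with $0<u<1$. Let
$U:=\{a\}\cup F$, where $F$ is a finite nonempty subset of
\[
\Sigma:=\{c\in\bbR^d:\|c\|_1=1,\ c_1\le0\}.
\]
Every inner cut separates $a$ from $F\cup\{x\}$. So by \eqref{rule}, $w\in F$
if $\tau<Z(F)$, and $w=a$ otherwise. The law of $Z(F)$ does not depend on $u$.
Hence, as $u\downarrow0$,
\[
\frac{\E\|x-w\|_1}{u}=\E e^{-uZ(F)}+\E\frac{1-e^{-uZ(F)}}{u}\to1+\E Z(F).
\]

Now let $F$ increase to a countable dense subset of $\Sigma$. Consider the open
box around $K$ bounded by the outer cuts up to time $t$. The supremum of
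$\|y\|_1$ over its points with $y_1\le0$ has the law of $G'/t$, where $G'$ is
an $\Expo(1)$ variable plus $d-1$ independent maxima of two such variables. If
this supremum exceeds $1$, the box meets $\Sigma$, and so it meets $F$ once $F$
is large enough. Thus $\lim_F\Pr(Z(F)>t)\ge\Pr(G'>t)$. By monotone convergence,
\[
\lim_F\E Z(F)\ge\E G'=1+\tfrac32(d-1),
\]
and the lower bound follows.
\end{proof}

\section{$k$-means and the harmonic descent chain}\label{sec:means}

From now on $p=2$, and $\|\cdot\|$ is the Euclidean norm.

\begin{Theorem}[Ratio for $k$-means]\label{T:means}
For all sufficiently large $k$,
\begin{equation}\label{means}
\frac{k\log\log k}{800}\ \le\ \sup_d\alpha_2(k,d)\ \le\
2+160\,k\log(1+4h_k).
\end{equation}
In particular, $\RT_2$ is not $O(k)$-competitive.
\end{Theorem}

Both bounds concern the time for which a tagged center $a$ keeps distant
centers in its clade. In the continuous-time version, $V$ is split by the cut
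$(i,\theta)$ with rate density $4\min_{c\in V}|\theta-c_i|$, for $\theta$ in a
gap. In this section $V_t$ denotes the clade containing $a$, and we translate
so that $a=0$.

\subsection{The counterexample}\label{sec:lower}
We begin with a heuristic. In the harmonic descent example of
Section~\ref{sec:ex}, the $j$th gap has length about $1/j$. Under $\RT_2$ it is
cut at rate about $1/j^2$, and the cut removes $j$ centers. Truncate the
coordinates at a level $L$. Then only the gaps with $j$ between $me^{-L}$ and
$m$ remain, and centers are lost at a rate of order $L$. So a clade of $N$
centers stays large for a time of order $N/L$, during which it is split fewer
than $e^L$ times on average.

If $e^L$ is of order $\log k$, we can add centers at squared distance $L^2/2$,
some of which survive that many splits. One extra coordinate then lets a cut
leave $x$ alone with these distant centers. The resulting ratio is of order
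$L^2\cdot N/L=NL$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{T:means}]
Put
\[
M:=\lfloor\log_4(k/2)\rfloor,\qquad L:=\log M,\qquad
N:=k-1-\binom{2M}M ,
\]
and
\[
t_0:=\frac{N}{32L},\qquad \eps:=t_0^{-1/2}.
\]
For large $k$ we have $N\ge k/3$, $L\ge1$ and $\eps^2<L^2/2$.

\medskip\noindent
\emph{Step 1. The centers.}
The coordinates are $0,1,\dots,n$, where $n$ is a large multiple of $2M$.
Divide the coordinates $1,\dots,n$ equally into $2M$ \emph{types}. Let
$\xi_{ji}$ be independent $\Expo(1)$ variables. There are $k$ centers:
\begin{itemize}
\item the origin $a$;
\item \emph{near} centers $b^1,\dots,b^N$, with $b^j_0:=0$ and
$b^j_i:=n^{-1/2}\min\{\xi_{ji},L\}$ for $i\ge1$;
\item a \emph{far} center $c^I$ for each set $I$ of $M$ types, with
$c^I_0:=\eps$, and with $c^I_i$ equal to $n^{-1/2}L$ if the type of $i$ is in
$I$ and to $0$ otherwise.
\end{itemize}
Let $x:=(\eps,0,\dots,0)$. Then $\|x-c^I\|^2=L^2/2$ for each $I$, and the
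center nearest to $x$ is $a$, at distance $\eps$.

\medskip\noindent
\emph{Step 2. The rates.}
Let $B$ be a set of $m\ge1$ near centers. In each coordinate $i\ge1$, consider
the gaps formed by the values of $B$ together with $0$ and $n^{-1/2}L$. Let
$R(B)$ be the sum of the squared lengths of all these gaps. Let $\Lambda(B)$ be
the same sum with each gap weighted by the number of centers of $B$ above it.

Suppose that a clade contains $a$ and that its set of near centers is $B$. Its
gaps in the coordinates $i\ge1$ are among those just listed. So through these
coordinates it is split at rate at most $R(B)$, and it loses near centers at
mean rate at most $\Lambda(B)$.

By the law of large numbers, $R(B)$ and $\Lambda(B)$ converge as $n\to\infty$
to the corresponding expectations $R_m$ and $\Lambda_m$ for one unscaled
coordinate. The squared length of a gap is twice the area of the set of pairs
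$s<s'$ in it. Two points $0<s<s'<L$ lie in the same gap with probability
$(1-y+z)^m$, where $y:=e^{-s}$ and $z:=e^{-s'}$. A given center lies above $s'$
with probability $z$. Using $1/y\le1/z$, we obtain
\begin{align}
R_m&=2\int_{e^{-L}}^1\int_z^1(1-y+z)^m\,\frac{\dd y\dd z}{yz}
\le\frac2{m+1}\int_{e^{-L}}^1\frac{\dd z}{z^2}\le\frac{2M}{m},\label{Rm}\\
\Lambda_m&=2\int_{e^{-L}}^1\int_z^1mz(1-y+z)^{m-1}\,\frac{\dd y\dd z}{yz}
\le2\int_{e^{-L}}^1\frac{\dd z}{z}=2L.\label{Lm}
\end{align}
There are finitely many sets $B$. So we can fix $n$ and a realization of the
$\xi_{ji}$ for which the centers are distinct and, for every nonempty $B$,
\begin{equation}\label{fix}
R(B)\le4M/|B|,\qquad\Lambda(B)\le4L .
\end{equation}

\medskip\noindent
\emph{Step 3. A far center survives.}
Run the process $V_t$ with the cuts in coordinate $0$ suppressed. By
\eqref{fix}, the expected number of near centers lost by time $t_0$ is at most
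$4Lt_0=N/8$. So the probability that more than $N/2$ are lost is at most
$\frac14$.

While at least $N/2$ near centers remain, splits occur at rate at most $8M/N$.
The expected number of such splits by time $t_0$ is at most
$8Mt_0/N\le M/4$. So the probability that there are more than $M$ of them is at
most $\frac14$.

Hence, with probability at least $\frac12$, there are at most $M$ splits by
time $t_0$. They involve at most $M$ of the $2M$ types, so some set $I$ avoids
all these types. Both $c^I$ and $x$ agree with $a$ in every coordinate that has
been cut. So they are still with $a$ at time $t_0$.

\medskip\noindent
\emph{Step 4. The extra coordinate.}
As long as the clade of $a$ contains a far center, it has the gap $(0,\eps)$ in
coordinate $0$. This gap is cut at rate $\eps^2$. Realize that cut by an
independent $\Expo(\eps^2)$ clock; the true process agrees with the one in
Step 3 until the clock rings.

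The clock rings before time $t_0$ with probability $1-e^{-1}>\frac12$. If this
happens and the event of Step 3 also occurs, then $x$ is sent to a clade that
contains only far centers. Therefore
\[
\frac{\E\|x-w\|^2}{\|x-a\|^2}\ge\frac14\cdot\frac{L^2}2\cdot t_0
=\frac{NL}{256}\ge\frac{kL}{768}.
\]
Since $L=\log\log k-O(1)$, the lower bound follows.
\end{proof}

\begin{Remark}[Variants of the algorithm]
The lower bound does not depend on the details of $\RT_2$. The law of $\theta$
within the chosen gap was never used. If the gaps are computed once from all of
$U$, instead of afresh in each clade, then Steps 3 and 4 apply unchanged, with
$B$ the set of all near centers in \eqref{fix}. Some versions discard cuts that
separate two centers whose distance is polynomially small in $k$ relative to
the diameter, as in \cite{GJPS}. This has no effect here, because for large $n$
all distances between centers are within a factor $O(\sqrt{\log k})$ of each
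other.
\end{Remark}

\begin{Remark}[Optimal centers]
Nor does it help to start from optimal centers, or to recompute the centers at
the leaves. Take as data $x$, $-x$ and many copies of each center. With enough
copies, $U$ is the optimal set of centers, and its cost is $2\eps^2$. The leaf
containing $x$ also contains $w$, so it costs at least $\frac12\|x-w\|^2$
wherever its center is placed. The expected cost is therefore
$\Omega(k\log\log k)$ times the optimum.
\end{Remark}

\subsection{The upper bound}
For a clade $V\ni0$ and $c\in V$, let $r_c$ be the rate at which $c$ is
separated from $0$. This is the sum of the squared lengths of the gaps between
$0$ and $c$. Put
\[
D(V):=\max_{c\in V}\|c\|^2,\qquad W(V):=\sum_{c\in V}\|c\|^2,\qquad
r(V):=\sum_{c\in V}r_c .
\]
The next lemma says that either a given center leaves quickly, or the clade as
a whole shrinks quickly. Equality in its Cauchy--Schwarz step requires harmonic
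gap lengths, which explains the form of the counterexample.

\begin{Lemma}\label{L:harm}
For every $c\in V\setminus\{0\}$ and $\lambda>0$,
\begin{equation}\label{harm}
r(V)+\lambda r_c\ge
\frac{\|c\|^2}{4\log\bigl(1+4W(V)/(\lambda\|c\|^2)\bigr)} .
\end{equation}
\end{Lemma}

\begin{proof}
A gap of length $g$ contributes $g^2$ to $r(V)$ for each center beyond it, as
seen from $0$. Fix $i$ with $c_i\ne0$, say $c_i>0$, and let $n_i$ be the number
of $v\in V$ with $|v_i|>|c_i|/2$.

List the gaps in coordinate $i$ that meet $(c_i/2,c_i)$, from the top down,
and let their lengths be $g_1,g_2,\dots$. There are at most $n_i$ of them, they
lie between $0$ and $c$, and their total length is at least $c_i/2$. The $j$th
has at least $j$ centers beyond it. By the Cauchy--Schwarz inequality, their
contribution to the left side of \eqref{harm} is at least
\[
\sum_j(\lambda+j)g_j^2\ge\frac{c_i^2/4}{\sum_{j=1}^{n_i}(\lambda+j)^{-1}}
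\ge\frac{c_i^2}{4\log(1+n_i/\lambda)} .
\]
Now sum over $i$. The function $y\mapsto1/\log(1+y/\lambda)$ is convex and
decreasing, and $\sum_in_ic_i^2\le4W(V)$. So Jensen's inequality, with weights
$c_i^2/\|c\|^2$, gives \eqref{harm}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:means}]
Let $a=0$ be a center nearest to $x$. Since $0\in V_t$, the rate density of the
cut $(i,\theta)$ is at most $4|\theta|$. So cuts between $x$ and $0$ split
$V_t$ at rate at most $2\|x\|^2$. If there is no such cut, then $w=0$. If the
first occurs at time $t$, then $w\in V_{t-}$. Hence
\begin{equation}\label{occ}
\E\|w\|^2\le2\|x\|^2\ \E\int_0^\infty D(V_t)\dd t .
\end{equation}

To bound this occupation integral, put for $\ell\in\bbZ$
\begin{gather*}
U_\ell:=\{c\in U:2^\ell\le\|c\|^2<2^{\ell+1}\},\\
m_\ell:=2^{-\ell}\sum_{c\in U:\ \|c\|^2<2^{\ell+1}}\|c\|^2,\qquad
\lambda_\ell:=m_\ell/h_k .
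\end{gather*}
Each center contributes less than $4$ to $\sum_\ell m_\ell$. So the function
\[
\Phi(V):=|V|+\sum_\ell\lambda_\ell\,h_{|V\cap U_\ell|}
\]
satisfies $\Phi(U)\le5k$. It is nonnegative and increasing in $V$.

Suppose that $V\ne\{0\}$, and let $\ell$ be the largest index with
$V\cap U_\ell\ne\emptyset$. Then $D(V)<2^{\ell+1}$ and $W(V)\le2^\ell m_\ell$.
Since $h_q-h_{q-j}\ge j/q$, the mean rate of decrease of $\Phi$ in state $V$ is
at least
\[
r(V)+\frac{\lambda_\ell}{|V\cap U_\ell|}\sum_{c\in V\cap U_\ell}r_c
\ \ge\ \frac{2^\ell}{4\log(1+4h_k)}
\ \ge\ \frac{D(V)}{8\log(1+4h_k)} .
\]
The first inequality is \eqref{harm} with $\lambda=\lambda_\ell$, averaged over
$c\in V\cap U_\ell$. By Dynkin's formula for the finite chain $V_t$,
\[
\E\int_0^\infty D(V_t)\dd t\le8\log(1+4h_k)\,\Phi(U)\le40\,k\log(1+4h_k).
\]
Combine this with \eqref{occ} and $\|x-w\|^2\le2\|x\|^2+2\|w\|^2$.
\end{proof}

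\section{Final remarks}\label{sec:final}

\subsection{Sources of the ideas}
From \cite{AJ} we have taken the ghost leaf; a consistent continuous-time tree,
its limit object and the harmonic descent chain also appear there. Exponential
clocks were applied to Random Thresholds earlier, in \cite{GPSY,MS23}, and the
consistency of Poisson axis-parallel cuts is familiar from the Mondrian process
\cite{RT}. The bound $O(d\log^2d)$ of \cite{EMN} also rests on the time needed
to enclose $x$ in a small box. The submultiplicativity in Lemma~\ref{L:tight}
is the ``new better than used'' property of reliability theory.

In Section~\ref{sec:means}, the far centers are a hitting-set construction of
the kind used in \cite{BFG,GPSY}. Weighing the length of a gap against the
number of centers that it removes goes back to \cite{EMN}, and
Lemma~\ref{L:harm} is a form of the trade-off between stretch and balance in
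\cite{GPSY}.

\subsection{What is not settled}
\noindent({\bf a}) Theorem~\ref{T:means} is about one algorithm. Its upper
bound shows that the unmodified algorithm attains the order proved in
\cite{GPSY}, and its lower bound shows that no analysis of this algorithm can
do better. It gives no new bound on the price of explainability for $k$-means.

\smallskip
\noindent({\bf b}) We do not know whether $\sup_k\alpha_1(k,d)$ equals
$(3d+1)/2$ for every $d$.

\smallskip
\noindent({\bf c}) Corollary~\ref{C:price} gives the order of the price for
$k$-medians, but not its leading constant when $k$ is unrestricted and
$d\to\infty$. An algorithm that looks at the data may do better than
$\frac32d$.

\end{document}
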